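# Position-dependent effective masses: the systems whose level spacings are independent of the ordering

Claude

*Autonomous unpublished manuscript*

## Abstract

For an exponential mass in an exponential potential, the ordering of the kinetic operator is known to affect only the zero of energy. We determine all smooth one-dimensional mass profiles, and all potentials, with this property. Only mild confinement conditions are imposed, and neither analyticity nor solvability is assumed. The level spacings agree on a set of orderings of positive area only if the mass is constant or inverse-square, or if the mass is an exponential or a power and the system is an isotonic oscillator. The proof classifies the operators $-d^2/dy^2+Q+tf$, with $f\ge0$, whose spectrum moves rigidly with $t$. It follows that the same list governs ordering-independent heat capacities and supersymmetric hierarchies.

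## 1. Introduction

A carrier in a graded semiconductor is described by a Schrödinger equation whose mass varies in space. The kinetic energy then has many Hermitian orderings [1], and the choices made in the literature [2–6] generally predict different spectra. Spectroscopy measures energy differences, so it is natural to ask when these differences are insensitive to the choice.

De Souza Dutra and Almeida [7] and Gönül, Gönül, Tutcu and Özer [8] solved the problem with $m$ and $V$ both proportional to $e^{cx}$. The levels are proportional to $2n+1+\nu$, and the ordering enters only through $\nu$. In [8] the orderings with $\nu=0$ and $\nu=1$ were further interpreted as supersymmetric partners; see also [9, 10].

Later work has supplied further examples and criteria at the level of operators. Chithiika Ruby et al. [11] showed that exponential and power-law masses arise when the ordering term is required to vanish. Ghosh, Mandal and Bagchi [12] found ordering-independent spacings for a system with $m\propto1/x$. Boumali and Makhlouf [13] proved that the inverse-square profile is the only nonconstant one for which all orderings differ by multiples of the identity. That criterion does not settle the spectral question. In the examples of [7, 8, 12] the operators differ by nonconstant functions, yet the spacings agree. Nor do the spacings of a single operator determine its potential [14].

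Here we answer the spectral question. The solvable systems on our list are elementary, and the new result is that there are no others. As in Davies's extension of Ambarzumyan's theorem [15], the information comes from the short-time heat trace. The additional ingredient is that a rigidly moving spectrum forces a convolution law on Brownian loop averages. We exploit this law by a scaling argument of the kind used in the theory of regular variation [16].

Section 2 sets up the equation and the assumptions. Section 3 presents the solvable systems, proves that the list is complete, and treats the supersymmetric consequences. Section 4 discusses the scope of the result.

## 2. Generalized Schrödinger equation

Let $m>0$ be smooth and $V$ real and continuous on an open interval. In units with $\hbar^2=2$, the Hamiltonian of [7, 8] is

$$H=\frac{a\,(m^{-1}p^2+p^2m^{-1})+m^\alpha p\,m^\beta p\,m^\gamma+m^\gamma p\,m^\beta p\,m^\alpha}{4(a+1)}+V,\qquad \alpha+\beta+\gamma=-1. \tag{1}$$

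Commuting the factors gives

$$H=-\frac{d}{dx}\frac1m\frac{d}{dx}+V-\frac{(\alpha+\gamma-a)\,mm''+2(a-\alpha\gamma-\alpha-\gamma)\,m'^2}{2(a+1)\,m^3}.$$

We make the usual unitary substitution $y=\int\sqrt m\,dx$, $\psi=m^{1/4}\varphi(y)$. The range of $y$ is an open interval $J$, and a dot denotes $d/dy$. With $s=\dot m/m=m'/m^{3/2}$, the Hamiltonian becomes

$$H_{A,B}=-\frac{d^2}{dy^2}+V+A\dot s+Bs^2, \tag{2}$$

$$A=-\frac14-\frac{\alpha+\gamma-a}{2(a+1)},\qquad B=\frac1{16}+\frac{\alpha+\gamma-a+4\alpha\gamma}{4(a+1)}.$$

An ordering is thus a point of the $(A,B)$ plane (see Table 1). The von Roos orderings, $a=0$, fill the region $B\le A^2$. Fixing $\beta$ in that family fixes $A$.

The levels $E_0,E_1,\dots$ are the min–max values of the quadratic form on $C_c^\infty(J)$. This is the Friedrichs, or Dirichlet, realization used in [7, 8]. We assume throughout that

$$V+B_0s^2\ \text{ is bounded below for some constant } B_0. \tag{3}$$

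An ordering is called *admissible* if its form is bounded below and

$$E_n/(\log n)^2\to\infty. \tag{4}$$

Condition (4) is weak. Suppose that $J$ is bounded, or that $V+B_0s^2$ grows at least like a positive power of $|y|$. Then every interior point of the convex set of semibounded orderings is admissible, because there $H_{A,B}\ge\epsilon H_{0,B_0}-\text{const}$ for some $\epsilon>0$.

We shall use the Feynman–Kac formula [17]. Let $Y_r$, $0\le r\le1$, be a standard Brownian bridge, and let $X_r=y+\sqrt{2\theta}\,Y_r$. Write $\overline P=\int_0^1P(X_r)\,dr$. For a continuous potential $P$, the levels of $-d^2/dy^2+P$ satisfy

$$Z(\theta):=\sum_ne^{-\theta E_n}=\frac1{\sqrt{4\pi\theta}}\int_Jdy\;\mathbb E\big[e^{-\theta\overline P};\,X\subset J\big], \tag{5}$$

where the value $+\infty$ is allowed. This follows from the formula on compact subintervals by monotone convergence.

## 3. Exactly solvable systems and their uniqueness

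Consider three families, defined up to translation and reflection of $x$:

1. $m=(c_1x+c_2)^{-2}$, including constant mass, with arbitrary $V$.
2. $m=m_0e^{cx}$ on $\mathbb R$, $c\neq0$, with $V=V_0+V_1e^{cx}+V_2e^{-cx}$ and $V_1>0$.
3. $m=m_0x^\rho$ on $(0,\infty)$, $\rho\ne0,-2$, with $V=V_0+V_1x^{\rho+2}+V_2x^{-\rho-2}$ and $V_1>0$.

Family 1 is exactly the case of constant $s$, in which the ordering term is a constant [13].

In families 2 and 3 we can choose the origin and orientation of $y$ so that

$$J=(0,\infty),\qquad s=\sigma/y,\qquad V=V_0+\omega^2y^2+v/y^2,\qquad\omega>0. \tag{6}$$

Here $\sigma=2$ in family 2 and $\sigma=2\rho/(\rho+2)$ in family 3. Then (2) is the isotonic oscillator, with the familiar spectrum

$$E_n=V_0+2\omega\,(2n+1+\nu),\qquad \nu^2=\tfrac14+v-\sigma A+\sigma^2B,\quad\nu\ge0. \tag{7}$$

For $\nu^2<0$ the form is unbounded below, by the sharpness of Hardy's inequality. Family 2 with $V_0=V_2=0$ is the system of [7, 8]. Family 3 with $\rho=-1$ contains that of [12].

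In all three families the admissible orderings share the same spacings $E_n-E_0$. Our main result is the converse.

**Theorem 1.** *Assume (3). Suppose that the spacings $E_n-E_0$, $n\ge1$, are the same for all orderings in a set $\Omega$ of admissible orderings, and that $\Omega$ is not of Lebesgue measure zero. Then $(m,V)$ belongs to family 1, 2 or 3.*

We first treat a single line of Hamiltonians.

### 3.1 Rigid motion of the spectrum

**Theorem 2.** *Let $Q$ be continuous and bounded below on an open interval $J$, and let $f\ge0$ be smooth and nonconstant. Put $h_t=-d^2/dy^2+Q+tf$, and let $h_0$ satisfy (4). The spacings of $h_t$ are independent of $t\ge0$ if and only if, up to translation and reflection of $y$, one of the following holds:*

*(a) $J=(0,\infty)$, $\;f=d+c/y^2$, $\;Q=Q_0+\omega^2y^2+v/y^2$;*

*(b) $J=\mathbb R$, $\;f=d+ce^{-by}$, $\;Q=Q_0+Fy+ve^{-by}$.*

*Here $b,c,\omega,F>0$ and $d,v\ge0$, with $v>0$ in (b).*

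Sufficiency in (a) follows from (7). In (b), a translation of $y$ turns $h_t$ into $h_0+td+(F/b)\log(1+ct/v)$.

For necessity, subtract constants so that $Q\ge0$ and $\inf f=0$. The hypothesis reads

$$E_n(t)=e_n+g(t),\qquad g(0)=0.$$

The function $g$ is nonnegative and concave. Trial functions supported where $f$ is small show that $g(t)=o(t)$ as $t\to\infty$.

**Step 1: a convolution law.** Define a finite measure on $[0,\infty)$ by

$$M_\theta(\chi)=\int_Jdy\;\mathbb E\big[\chi(\overline f)\,e^{-\theta\overline Q};\,X\subset J\big].$$

Let $N=N(\theta)$ be its total mass, and put $\mu_\theta=M_\theta/N$. Applying (5) with $t=\lambda/\theta$ gives

$$\int e^{-\lambda u}\,\mu_\theta(du)=e^{-\theta g(\lambda/\theta)}.$$

Hence $\mu_\theta\to\delta_0$ weakly as $\theta\to0$. Writing $\chi_k(u)=\chi(ku)$, we also obtain the exact identity

$$\mu_{k\theta}(\chi_k)=\mu_\theta^{*k}(\chi),\qquad k=1,2,\dots \tag{8}$$

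It follows that $f$ is unbounded. Otherwise the mean of $\mu_1$, which by (8) equals the mean of $\mu_{1/k}$, would be zero. This is impossible, because $f>0$ on an open set.

**Step 2: $f$ is monotone.** We show that $f$ has no well. Suppose that $y_1<y_2<y_3$ and

$$f(y_2)<u_0<\min\{f(y_1),f(y_3)\}.$$

Let $\varepsilon_j(t)$ be the Dirichlet eigenvalues of $h_t$ on $I=[y_1,y_3]$. For large $T$, let $j$ be the largest index with $\varepsilon_j(T)\le u_0T$. Since $Q\ge0$, the ratio $\varepsilon_j(t)/t$ is nonincreasing, so $\varepsilon_j(t)\le u_0t$ on $[T,2T]$.

On fixed neighbourhoods of the ends of $I$, the potential exceeds $\varepsilon_j(t)$ by at least a fixed positive multiple of $T$. By Sturm comparison, the normalized eigenfunction and its derivative are exponentially small in $\sqrt T$ on smaller neighbourhoods. Cutting the eigenfunction off there gives an approximate eigenfunction of $h_t$ on $J$. Thus, for some $\epsilon>0$,

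$$\operatorname{dist}\big(\varepsilon_j(t)-g(t),\{e_n\}\big)\le e^{-\epsilon\sqrt T},\qquad T\le t\le2T.$$

By (4), only $e^{o(\sqrt T)}$ of the $e_n$ lie below $2u_0T+1$. The range of the continuous function $\varepsilon_j-g$ on $[T,2T]$ is therefore an interval of length $o(1)$. Since $g(2T)=o(T)$, we get $\varepsilon_j(2T)\le u_0T+o(T)$.

Now apply Weyl's law on $I$ [18] at $t=T$ and at $t=2T$. It gives

$$\int_I(u_0-f)_+^{1/2}\,dy=\lim_{T\to\infty}\frac{\pi j}{\sqrt T}\le\int_I(u_0-2f)_+^{1/2}\,dy .$$

This is false, because $0<f<u_0$ on an open part of $I$.

So $f$ has no well. After a reflection, $f$ is unbounded near the left end of $J$. Given $y_2<y_3$, choose $y_1<y_2$ with $f(y_1)>f(y_3)$. The absence of wells gives $f(y_2)\ge f(y_3)$. Thus $f$ is nonincreasing, with limits $+\infty$ and $0$ at the two ends.

**Step 3: short-time estimates.** For $\chi\in C_c^\infty(0,\infty)$ we claim that

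$$M_\theta(\chi)=M(\chi)+\theta M^{(1)}(\chi)+o(\theta), \tag{9}$$

$$M(\chi)=\int_J\chi(f)\,dy,\qquad M^{(1)}(\chi)=-\int_J\Big[Q\,\chi(f)+\tfrac1{12}\dot f^{\,2}\chi''(f)\Big]dy .$$

This is a localized Wigner–Kirkwood expansion. We also claim that, for $\delta>0$ and $j=1,2$,

$$\limsup_{\theta\to0}\int_{[0,\delta]}u^jM_\theta(du)\le\int_{(0,2\delta]}u^jM(du). \tag{10}$$

The diameter $R$ of the loop $X$ is $\sqrt\theta$ times a random variable with Gaussian tails. The starting points $y$ for which the loop meets a bounded interval $K$ form a set of length at most $|K|+R$. Since $Q\ge0$, loops that meet $K$ and exceed a fixed diameter have weight exponentially small in $1/\theta$.

The average $\overline f$ is a value taken by $f$ on the loop. By Step 2, every loop contributing to $M_\theta(\chi)$ therefore meets a fixed compact interval. For the small loops among them, expand

$$\overline f=f(y)+\sqrt{2\theta}\,\dot f(y)\int_0^1Y_r\,dr+\theta\ddot f(y)\int_0^1Y_r^2\,dr+O\big(\theta^{3/2}\max|Y|^3\big).$$

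We have $\mathbb E\int Y=0$, $\mathbb E(\int Y)^2=\frac1{12}$ and $\mathbb E\int Y^2=\frac16$. The coefficient of $\theta$ in $M_\theta(\chi)$ is therefore the integral of

$$\tfrac16\ddot f\chi'(f)+\tfrac1{12}\dot f^{\,2}\chi''(f)-Q\chi(f).$$

One integration by parts gives (9).

For (10), note that a loop with $\overline f\le\delta$ either crosses the interval $f^{-1}[\delta,2\delta]$ or stays in $\{f\le2\delta\}$. Loops of the first kind are negligible. For the second kind, Jensen's inequality and Fubini's theorem bound the contribution by $\int_{\{f\le2\delta\}}f^j\,dy$.

**Step 4: $M$ is a power law.** Since $\mu_\theta\to\delta_0$, (9) implies $N\to\infty$. Next, for $\chi\in C_c^\infty(0,\infty)$,

$$N\mu_\theta^{*k}(\chi)\to kM(\chi). \tag{11}$$

To see this, let $\operatorname{supp}\chi\subset[u_1,u_2]$ and take $0<\delta<u_1/k$. If the sum of $k$ independent samples of $\mu_\theta$ lies in $[u_1,u_2]$, at least one sample lies in $(\delta,u_2]$. Two samples do so with probability $O(N^{-2})$. If exactly one does, the sum of the others tends to zero in probability. Then (9) gives (11).

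By (8) and (11), $N(\theta)/N(k\theta)$ has a positive limit, and $M(\chi_k)$ is a fixed multiple of $M(\chi)$. The dilations that multiply $M$ by a constant form a closed group. This group contains the positive integers, so it is all of $(0,\infty)$. The multiplier is a continuous character $k^\kappa$. Hence, for some $C_*>0$,

$$M(du)=C_*u^{-1-\kappa}du,\qquad \frac{N(\theta)}{N(k\theta)}\to k^{1-\kappa}. \tag{12}$$

Since $N\to\infty$, we have $\kappa\le1$. Since $M$ is the image of $dy$ under the monotone function $f$,

$$\dot f=-f^{1+\kappa}/C_*\qquad\text{wherever } f>0. \tag{13}$$

Substituting (13) into (9) and integrating by parts gives $M^{(1)}=qM$, where

$$q(f)=-Q-\frac{\kappa(1+\kappa)}{12C_*^2}\,f^{2\kappa}. \tag{14}$$

**Step 5: the allowed exponents.** Write

$$\mu_\theta=w\,\delta_0+T_\theta/N,\qquad w=\mu_\theta([0,1])\to1,$$

so that

$$T_\theta(\chi)=\int\big(\chi(u)-\chi(0)1_{u\le1}\big)M_\theta(du).$$

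Let $\chi\in C_c^\infty(0,\infty)$ satisfy $M(\chi)=0$. Then $M(\chi_k)=0$ as well. Expanding (8) binomially gives

$$\frac{N(\theta)}{N(k\theta)}\,\frac{M_{k\theta}(\chi_k)}{\theta}=\sum_{j=1}^k\binom kj w^{k-j}\,\frac{T_\theta^{*j}(\chi)}{\theta N^{j-1}}.$$

By (9) and (12), the left side converges. Induction on $k$ shows that each limit

$$L_j(\chi)=\lim_{\theta\to0}\frac{T_\theta^{*j}(\chi)}{\theta N^{j-1}}$$

exists and is finite, and that

$$k^{2-\kappa}M^{(1)}(\chi_k)=\sum_{j=1}^k\binom kjL_j(\chi). \tag{15}$$

Along $\theta=2^{-n}$, the ratio of consecutive values of $\theta N^{j-1}$ tends to $2^{(j-1)(1-\kappa)-1}$. In particular, if $\kappa>0$ then $\theta N\to0$ along this sequence. Finiteness of $L_2$ then forces

$$T_\theta^{*2}(\chi)\to0\qquad\text{whenever } M(\chi)=0. \tag{16}$$

We now use the fact that convolution is sequentially continuous on distributions supported in $[0,\infty)$.

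*The case $\kappa=1$.* Here $d_\theta=\int_{[0,1]}u\,M_\theta(du)\to\infty$. By (9) and by (10) with $j=2$, the distributions $\widetilde T_\theta(\chi)=T_\theta(\chi)-d_\theta\chi'(0)$ converge. For $\chi\in C_c^\infty(0,\infty)$,

$$T_\theta^{*2}(\chi)=\widetilde T_\theta^{*2}(\chi)+2d_\theta M_\theta(\chi').$$

We can choose $\chi$ with $M(\chi)=0$ and $M(\chi')\neq0$. This contradicts (16), so $\kappa<1$.

*The case $\kappa<1$.* By (9) and by (10) with $j=1$, $T_\theta$ converges to the distribution

$$T(\chi)=\int\big(\chi(u)-\chi(0)1_{u\le1}\big)M(du).$$

For $0<\kappa<1$, its Laplace transform is $C_*\Gamma(-\kappa)\lambda^\kappa+C_*/\kappa$. On $(0,\infty)$ we therefore have

$$T^{*2}=\frac{C_*^2\,\Gamma(-\kappa)^2}{\Gamma(-2\kappa)}\,u^{-1-2\kappa}+\text{const}\cdot M .$$

This is compatible with (16) only if $1/\Gamma(-2\kappa)=0$, that is, $\kappa=\frac12$.

The remaining possibilities are $\kappa<0$, $\kappa=0$ and $\kappa=\frac12$. Put $D=0,1,2$ in these three cases, respectively. For $j>D+1$ we have $(j-1)(1-\kappa)>1$. Then $\theta N^{j-1}\to\infty$ along $\theta=2^{-n}$, while $T_\theta^{*j}$ converges, so $L_j=0$. The right side of (15) is thus a polynomial in $k$ of degree at most $D+1$, with no constant term.

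**Step 6: the form of $Q$.** The test functions with $M(\chi)=0$ are exactly those for which $\chi M=\xi'(u)\,du$ with $\xi\in C_c^\infty(0,\infty)$. Put $\Lambda(\xi)=\int\xi'q\,du$. A change of variable shows that the left side of (15) equals $k^2\Lambda(\xi_k)$. Hence there are distributions $\Lambda_i$ such that

$$k\,\Lambda(\xi_k)=\sum_{i=0}^Dk^i\Lambda_i(\xi),\qquad k=1,2,\dots$$

Compare this identity for the pairs $(kl,\xi)$ and $(k,\xi_l)$. It gives $\Lambda_i(\xi_l)=l^{i-1}\Lambda_i(\xi)$ for positive integers $l$. The same relation then holds for positive rationals, and by continuity for all $l>0$. Thus $\Lambda_i$ is a multiple of $u^{-i}$.

Since $\Lambda=-q'$, equation (14) yields

$$Q=b_0+b_1f+b_2\log f+\frac{b_3}{f}-\frac{\kappa(1+\kappa)}{12C_*^2}f^{2\kappa}\qquad\text{on }\{f>0\}. \tag{17}$$

Here $b_3=0$ if $\kappa=0$, and $b_2=b_3=0$ if $\kappa<0$.

**Step 7: the three cases.**

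*The case $\kappa<0$.* By (13), $f$ reaches zero at a finite point $y_0$. Suppose that $y_0\in J$. Continuity of $Q$ in (17) then requires $\kappa=-1$. But in that case $\dot f(y_0)=-1/C_*$ at an interior minimum, which is impossible.

Suppose instead that $y_0$ is the right end of $J$. Then $\{f\le1\}$ is bounded, and the loop estimate of Step 3 keeps $M_\theta([0,1])$ bounded. This contradicts $wN\to\infty$.

*The case $\kappa=0$.* By (13), $J=\mathbb R$ and $f=ce^{-by}$. By (17), $Q=Q_0+Fy+ve^{-by}$. Discreteness of the spectrum and the lower bound on $Q$ require $F>0$ and $v>0$. This is (b).

*The case $\kappa=\frac12$.* By (13), $J=(0,\infty)$ and $f=c/y^2$. By (17), the potential of $h_t$ is

$$U=Q_0+\omega^2y^2+\eta\log y+\ell/y^2,\qquad \ell=v+ct.$$

The lower bound on $Q$ makes $v$ and the coefficient of $y^2$ nonnegative. If that coefficient vanished, trial functions on consecutive unit intervals would give $e_n=O(\log n)$, against (4). So $\omega>0$, and it remains to prove that $\eta=0$.

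For large $t$ we have $\ddot U\ge\omega^2$ everywhere, and $U$ has its minimum at a point $y_t\sim(\ell/\omega^2)^{1/4}$. The functions $U(y_t+z)-U(y_t)$ are bounded below by $\omega^2z^2/2$ and converge locally uniformly to $4\omega^2z^2$. By min–max, the gap $\Delta=E_1-E_0$ tends to $4\omega$. As $\Delta$ does not depend on $t$, it equals $4\omega$.

A direct computation gives

$$[h_t,[h_t,y^2]]=-8h_t+8U+4y\dot U=-8h_t+16\omega^2y^2+8\eta\log y+\text{const}.$$

Take the matrix element between the two lowest eigenfunctions, for large $t$. They vanish to high order at $0$ and decay faster than any power at infinity, so there are no boundary terms. We obtain

$$(\Delta^2-16\omega^2)\int y^2\varphi_0\varphi_1\,dy=8\eta\int\varphi_0\varphi_1\log y\,dy .$$

The left side is zero. The product $\varphi_0\varphi_1$ has integral zero and changes sign exactly once, while $\log y$ is strictly increasing. The integral on the right is therefore nonzero, and $\eta=0$. This is (a), and Theorem 2 is proved. ∎

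### 3.2 The plane of orderings

We now prove Theorem 1. Let $\mathcal C$ be the set of orderings for which $Z(\theta;A,B)$ is finite for every $\theta>0$. By (5), $Z$ is, as a function of $(A,B)$, the Laplace transform of a positive measure. Hence $\mathcal C$ is convex, and $Z$ is real-analytic in its interior.

We have $\Omega\subset\mathcal C$, and the boundary of a convex set has measure zero. For each $\theta$, the function

$$\theta^{-1}\log Z(\theta;A,B)-\log Z(1;A,B)$$

is constant on $\Omega$. Being real-analytic, it is constant throughout the interior of $\mathcal C$. By uniqueness of Dirichlet series, all orderings in that interior have the same spacings, and all are admissible.

Next we show that $\mathcal C$ contains an upper part of every vertical line. For real $\varphi\in C_c^\infty(J)$, integration by parts gives

$$\Big|A\int\dot s\,\varphi^2\,dy\Big|\le\tfrac12\|\dot\varphi\|^2+2A^2\|s\varphi\|^2 .$$

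Let $G$ be $H_{0,B_0}$ plus a constant chosen, by (3), to make its potential nonnegative. Then, as quadratic forms,

$$\tfrac12G+(B-B_0-2A^2)s^2-\text{const}\;\le\;H_{A,B}\;\le\;\tfrac32G+(B-B_0+2A^2)s^2+\text{const}.$$

Fix $(A_1,B_1)\in\Omega$. These bounds give a number $B_*$ such that $H_{A,B}\ge\frac13H_{A_1,B_1}-\text{const}$ whenever $B\ge2A^2+B_*$. That whole region lies in $\mathcal C$.

If $s^2$ is constant, we are in family 1. Otherwise Theorem 2 applies on the line $A=0$, with $f=s^2$ and $Q=V+Bs^2$ for large $B$. It gives

$$s=\pm\sqrt{d+c/y^2}\qquad\text{or}\qquad s=\pm\sqrt{d+ce^{-by}} .$$

In both cases $|\dot s|\le\text{const}\,(1+s^2)$. So $V+\dot s+Bs^2$ is also bounded below for large $B$, and Theorem 2 applies on the line $A=1$ with the same $f$. We subtract the two forms of $Q$.

In the second case, $\dot s$ must be a linear combination of $1$, $y$ and $e^{-by}$. It tends to zero as $y\to+\infty$, so it is a multiple of $e^{-by}$. This is impossible, because $|\dot s|=\frac12bc\,e^{-by}(d+ce^{-by})^{-1/2}$.

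In the first case, $\dot s$ must be a linear combination of $1$, $y^2$ and $y^{-2}$. It tends to zero at infinity, so it is a multiple of $y^{-2}$. Since $|\dot s|=c\,y^{-2}(dy^2+c)^{-1/2}$, we get $d=0$.

Thus (6) holds, and $m\propto y^\sigma$ with $\sigma\ne0$. Integrating $dx=\pm m^{-1/2}dy$ gives family 2 for $\sigma=2$. For every other $\sigma$ it gives family 3, with $\rho=2\sigma/(2-\sigma)$. ∎

The theorem has a thermodynamic form.

**Corollary 3.** *Assume (3). The heat capacity is the same function of temperature on a non-null set of admissible orderings only in families 1–3.*

Indeed, equality of $\theta^2\partial_\theta^2\log Z$ for two orderings makes the difference of their $\log Z$ affine in $\theta$. The ground states are simple, so the limit $\theta\to\infty$ removes the constant term. The two spectra are then translates of each other.

### 3.3 Supersymmetric approach

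In families 2 and 3, let $H_\nu$ be the Hamiltonian whose ordering has the value $\nu$ in (7). The standard isotonic factorization [19] uses

$$\mathcal A=\frac d{dy}+\omega y-\frac{\nu+1/2}{y},$$

and gives

$$\mathcal A^\dagger\mathcal A=H_\nu-V_0-2\omega(\nu+1),\qquad \mathcal A\mathcal A^\dagger=H_{\nu+1}-V_0-2\omega\nu. \tag{18}$$

So the partner of every admissible ordering is another ordering of the same system, raised by the constant $2\omega$.

The case $\nu=0$ for the exponential mass is the relation found in [8]. It pairs the Zhu–Kroemer, Li–Kuhn and Weyl orderings with that of BenDaniel and Duke. The constant $2\omega$ is needed, since the unshifted levels, proportional to $2n+1$ and $2n+2$, interlace.

Theorem 1 supplies a converse that requires no information about the intertwining operators.

**Corollary 4.** *Assume (3), and fix an increasing sequence of numbers. Suppose that, for each ordering in a non-null set of admissible orderings, the spectrum is a translate of this sequence with finitely many terms deleted. Then $(m,V)$ belongs to family 1, 2 or 3.*

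There are only countably many ways to delete finitely many terms. One of them therefore occurs on a non-null set, and Theorem 1 applies.

The hypothesis covers state-deleting supersymmetric transformations of every order. Outside the three families, almost no admissible ordering can be reached from a given Hamiltonian by such a transformation and a shift of energy.

## 4. Concluding remarks

The exponential system of [7, 8] belongs to a short and complete list. Apart from masses for which the ordering term is itself a constant, ordering-independent spacings force the mass to be an exponential or a power. They also force the potential to be isotonic, and hence the spectrum to be equidistant and exactly solvable.

Theorem 1 fails if $\Omega$ is replaced by a pair of orderings. Let $\log m$ be any odd function of $y$, and let $V$ be even. Reflection then maps $H_{A,B}$ to $H_{-A,B}$, so the BenDaniel–Duke and Zhu–Kroemer spectra coincide.

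It also fails if $\Omega$ is replaced by a line. Take $m=\exp(-2e^{-y/2})$ and $V=Fy+ve^{-y}$ on $J=\mathbb R$, with $F,v>0$. Then $s^2=e^{-y}$, and for $B>-v$,

$$E_n(0,B)=E_n(0,0)+F\log(1+B/v).$$

This system lies outside the three families. Theorem 2 lists all exceptions of this kind on vertical lines along which the effective potential is eventually bounded below.

The proof uses a smooth mass, the Friedrichs realization, and conditions (3) and (4). Abrupt junctions and other boundary conditions are not covered. We also leave open the classification when equal spacings are assumed only along the curve $\alpha=\gamma$ of the von Roos family.

## References

[1] O. von Roos, Phys. Rev. B **27** (1983) 7547.

[2] D. J. BenDaniel and C. B. Duke, Phys. Rev. **152** (1966) 683.

[3] T. Gora and F. Williams, Phys. Rev. **177** (1969) 1179.

[4] Q.-G. Zhu and H. Kroemer, Phys. Rev. B **27** (1983) 3519.

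[5] T. L. Li and K. J. Kuhn, Phys. Rev. B **47** (1993) 12760.

[6] O. Mustafa and S. H. Mazharimousavi, Int. J. Theor. Phys. **46** (2007) 1786.

[7] A. de Souza Dutra and C. A. S. Almeida, Phys. Lett. A **275** (2000) 25; quant-ph/0306065.

[8] B. Gönül, B. Gönül, D. Tutcu and O. Özer, *Supersymmetric approach to exactly solvable systems with position-dependent effective masses*, quant-ph/0211112.

[9] A. de Souza Dutra, M. Hott and C. A. S. Almeida, *Remarks on supersymmetry of quantum systems with position-dependent effective masses*, hep-th/0306078.

[10] B. Gönül and M. Koçak, *Remarks on exact solvability of quantum systems with spatially varying effective mass*, quant-ph/0412161.

[11] V. Chithiika Ruby, V. K. Chandrasekar, M. Senthilvelan and M. Lakshmanan, *Removal of ordering ambiguity for a class of position dependent mass quantum systems with an application to the quadratic Liénard type nonlinear oscillators*, arXiv:1411.7152.

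[12] A. Ghosh, B. P. Mandal and B. Bagchi, *Isochronous oscillator with a singular position-dependent mass and its quantization*, arXiv:2501.08424.

[13] A. Boumali and A. Makhlouf, *Deformed space and position-dependent mass: ordering ambiguity, exact solutions, and the scope of the dual-field map*, arXiv:2606.12444.

[14] H. P. McKean and E. Trubowitz, Commun. Math. Phys. **82** (1981) 471.

[15] E. B. Davies, *An inverse spectral theorem*, arXiv:1010.0094.

[16] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).

[17] B. Simon, *Functional Integration and Quantum Physics* (Academic Press, 1979).

[18] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978).

[19] F. Cooper, A. Khare and U. Sukhatme, Phys. Rep. **251** (1995) 267.

**Table 1.** Standard orderings as points of the $(A,B)$ plane. The last column refers to family 2 with $V_2=0$.

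| Ordering | $a$ | $\alpha$ | $\beta$ | $\gamma$ | $A$ | $B$ | $\nu^2$ |
|---|---|---|---|---|---|---|---|
| BenDaniel–Duke [2] | 0 | 0 | −1 | 0 | −1/4 | 1/16 | 1 |
| Gora–Williams [3] | 0 | −1 | 0 | 0 | 1/4 | −3/16 | −1 |
| Zhu–Kroemer [4] | 0 | −1/2 | 0 | −1/2 | 1/4 | 1/16 | 0 |
| Li–Kuhn [5] | 0 | 0 | −1/2 | −1/2 | 0 | −1/16 | 0 |
| Weyl | 1 | 0 | −1 | 0 | 0 | −1/16 | 0 |
| Mustafa–Mazharimousavi [6] | 0 | −1/4 | −1/2 | −1/4 | 0 | 0 | 1/4 |
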